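\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mydef}{Definition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Dual Automorphism-invariant Lifting Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dual automorphism-invariant modules, hollow modules, lifting modules, perfect rings, quasi-projective modules.}
\subjclass[2020]{16D40, 16D70, 16L30}

\begin{abstract}
Singh and Srivastava proved that, for lifting modules over a right perfect ring, dual automorphism-invariance is equivalent to quasi-projectivity. We give a short proof which uses only Zorn's lemma and the basic properties of small submodules. It makes no use of projective covers or of the structure of endomorphism rings, and it shows that the theorem holds over every ring.
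\end{abstract}

\maketitle

\noindent Throughout, $R$ is an arbitrary ring with identity, modules are unital right $R$-modules, and summand means direct summand. We write $K\subset_s M$, and say that the submodule $K$ is {\it small} in $M$, when $K+L=M$ forces $L=M$. A nonzero module all of whose proper submodules are small is {\it hollow}. A module $M$ is a {\it lifting module} if each submodule $N$ admits a decomposition $M=X\oplus Y$ with $X\subseteq N$ and $N\cap Y\subset_s M$.

Let $\pi:M\rightarrow M/N$ be the natural map. We say that a homomorphism $f:A\rightarrow M/N$ {\it lifts} if $f=\pi g$ for some homomorphism $g:A\rightarrow M$. The module $M$ is {\it quasi-projective} if, for all $N$, all homomorphisms $M\rightarrow M/N$ lift. The following weaker condition comes from \cite{SS}.

\begin{mydef}
Suppose that for all $K_1,K_2\subset_s M$ and every epimorphism $\eta:M/K_1\rightarrow M/K_2$ whose kernel is small, the composite $M\rightarrow M/K_1\xrightarrow{\eta}M/K_2$ lifts. Then $M$ is said to be dual automorphism-invariant.
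\end{mydef}

Singh and Srivastava \cite[Theorem 30]{SS} showed that the two conditions agree for lifting modules over a right perfect ring. Their proof passes to a projective cover $P\rightarrow M$ and shows that its kernel is invariant under the automorphisms of $P$. It then shows that $M$ is discrete, in order to obtain invariance under idempotents. Finally it uses the theorem that every endomorphism of $P$ is the sum of an automorphism and an idempotent \cite{CKLNZ}. Later, Guil Asensio, Keskin T\"ut\"unc\"u, Kalebo\u{g}az and Srivastava \cite{GKKS} proved that all dual automorphism-invariant modules over a right perfect ring are {\it pseudo-projective}, which means that all epimorphisms $M\rightarrow M/N$ lift. That approach rests on the structure theory of right self-injective regular rings, as applied to covers in \cite{GKS}. Further criteria for quasi-projectivity over perfect rings appear in \cite{AQT} and \cite{KKS}.

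Here we work inside $M$ and lift a given map on one hollow summand at a time. The argument needs no hypothesis on $R$, and we do not know of an earlier statement of the theorem in this generality. The only facts we assume are the following elementary ones (see \cite[5.17 and 5.18]{AF}).
\begin{enumerate}[(a)]
\item Submodules and finite sums of small submodules are small.
\item If $S\subset_s A$ and $f:A\rightarrow B$ is a homomorphism, then $f(S)\subset_s B$. In particular, a nonzero homomorphic image of a hollow module is hollow.
\item If $K\subset_s M$ and $L/K\subset_s M/K$, then $L\subset_s M$.
\end{enumerate}

Our first lemma is a special case of \cite[Lemma 1]{SS}, and we include the proof.

\begin{lemma} \label{fixed}
Let $M$ be dual automorphism-invariant and let $t\in\End(M)$ have small image. Then $t$ fixes no nonzero element of $M$.
\end{lemma}

\begin{proof}
Since $(1-t)(M)+t(M)=M$, the map $1-t$ is onto. Its kernel $K$ lies in $t(M)$, so $K$ is small. The resulting isomorphism $M\rightarrow M/K$ lifts, say it equals $\pi g$, where $\pi:M\rightarrow M/K$ is the natural map. Then $g(M)+K=M$, so $g$ is onto. As $\pi g$ is injective, $\pi$ is injective, that is, $K=0$.
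\end{proof}

\section{Summands of dual automorphism-invariant modules}

\noindent The next lemma is the step that turns the lifting of epimorphisms into the lifting of other maps. It uses the familiar observation that if a sum of two maps into a hollow module is onto, then one of them is onto. As in \cite[Lemma 4]{SS}, a map defined on a summand is then completed to an epimorphism defined on $M$.

\begin{lemma} \label{hollow}
Let $M=C\oplus H$ be dual automorphism-invariant, with $H$ hollow, and let $K\subset_s M$. Then every homomorphism $f:H\rightarrow M/K$ lifts.
\end{lemma}

\begin{proof}
Put $Q=M/(C+K)$, and let $\pi:M\rightarrow M/K$ and $q:M/K\rightarrow Q$ be the natural maps. Since $K$ is small and $C\neq M$, we have $Q\neq 0$. Also $q\pi(H)=Q$, so $Q$ is hollow. Hence one of $qf$ and $q(\pi|_H-f)$ is onto. Now $f$ lifts if and only if $\pi|_H-f$ does, so we may assume that $qf$ is onto. Define
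\[
u:M\rightarrow M/K,\qquad u(c+h)=\pi(c)+f(h)\quad (c\in C,\ h\in H).
\]
The image of $u$ contains $\pi(C)=\Ker(q)$ and is mapped onto $Q$ by $q$. Thus $u$ is onto.

The submodule $S=\Ker(qf)$ is proper in $H$, hence small. If $u(c+h)=0$, then $h\in S$ and $\pi(c)\in f(S)$. Therefore
\[
\Ker(u)\subseteq \pi^{-1}(f(S))+S,
\]
which is small in $M$ by (a)--(c). So $u$ lifts, and hence so does $f=u|_H$.
\end{proof}

To apply Zorn's lemma we need to take unions of summands. The conclusion below is known for quasi-discrete modules from the work of Oshiro \cite{O} (see also \cite[Chapter 4]{MM}). In our setting it follows directly from Lemma \ref{fixed}.

\begin{lemma} \label{chain}
In a dual automorphism-invariant lifting module $M$, the union $A$ of a chain of summands is a summand.
\end{lemma}

\begin{proof}
Write $M=X\oplus Y$ with $X\subseteq A$ and $A\cap Y\subset_s M$. Then $A=X\oplus(A\cap Y)$, so it suffices to show that $A\cap Y=0$. Let $x\in A\cap Y$. Choose an idempotent $e\in\End(M)$ whose image is a member of the chain containing $x$, and let $p\in\End(M)$ be the projection onto $Y$ along $X$. The endomorphism $pe$ fixes $x$, and its image lies in the small submodule $p(A)=A\cap Y$. By Lemma \ref{fixed}, $x=0$.
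\end{proof}

\section{Lifting modules over arbitrary rings}

\noindent We can now prove the theorem. For right perfect $R$ it is exactly \cite[Theorem 30]{SS}. To find hollow summands we take a summand maximal with respect to omitting an element, a standard device in the theory of indecomposable decompositions (see \cite{O} and \cite[Theorem 2.17]{MM}).

\begin{theorem} \label{main}
For a lifting module $M$ over any ring, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is dual automorphism-invariant.
\item $M$ is quasi-projective.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i) is immediate from the definitions.

(i)$\implies$(ii). Given a submodule $N$, write $M=X\oplus Y$ with $X\subseteq N$ and $K=N\cap Y\subset_s M$. The natural map $M/K\rightarrow M/N$ sends $Y/K$ isomorphically onto $M/N$, so every homomorphism $M\rightarrow M/N$ factors through it. It therefore suffices to lift an arbitrary homomorphism $f:M\rightarrow M/K$.

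Consider the pairs $(A,g)$ in which $A$ is a summand of $M$ and $g:A\rightarrow M$ lifts $f|_A$, ordered by extension. The pair $(0,0)$ is one of them, and by Lemma \ref{chain} the union of a chain of such pairs is another. So there is a maximal pair $(A,g)$. We claim that $A=M$.

Suppose that $x\in M\setminus A$. By Lemma \ref{chain} and Zorn's lemma, there is a summand $C\supseteq A$ which is maximal among the summands not containing $x$. Write $M=C\oplus H$, so that $H\neq0$. If $H=H_1\oplus H_2$ with both terms nonzero, then the maximality of $C$ gives
\[
x\in(C\oplus H_1)\cap(C\oplus H_2)=C,
\]
which is false. Thus $H$ is indecomposable. Consequently a proper submodule $L$ of $H$ contains no nonzero summand of $M$, and the lifting property gives $L\subset_s M$. Projecting onto $H$, we get $L\subset_s H$. Hence $H$ is hollow.

By Lemma \ref{hollow}, $f|_H$ lifts to a map $g':H\rightarrow M$. Since $A$ is a summand of $C$, the submodule $A\oplus H$ is a summand of $M$. The maps $g$ and $g'$ together lift $f$ on $A\oplus H$, contrary to the maximality of $(A,g)$. So $A=M$, and $g$ lifts $f$.
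\end{proof}

\begin{remark}
The lifting hypothesis cannot be omitted, as an example from \cite{SS} shows. The abelian group $M=\mathbb Z\oplus\mathbb Z/2\mathbb Z$ has no nonzero small subgroup, so it is dual automorphism-invariant. Let $N=2\mathbb Z\oplus\mathbb Z/2\mathbb Z$. The projection $M\rightarrow\mathbb Z/2\mathbb Z\cong M/N$ onto the second summand does not lift, because the torsion subgroup of $M$ lies in $N$.
\end{remark}

\section{Problems}

\noindent A module $M$ is {\it supplemented} if each submodule $N$ has a submodule $L$ minimal subject to $N+L=M$. Lifting modules are supplemented, and so are all modules over a right perfect ring. Theorem \ref{main} and \cite[Theorem 2.3]{GKKS} answer the following question affirmatively in these two cases. We do not know the answer in general.

\begin{problem}
Must a supplemented dual automorphism-invariant module be pseudo-projective?
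\end{problem}

\end{document}
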